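\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\PT}{\mathcal{P}_{T}}
\newcommand{\PTc}{\mathcal{P}_{T^\perp}}
\newcommand{\setA}{\mathcal{A}}
\newcommand{\setB}{\mathcal{B}}
\newcommand{\setK}{\mathcal{K}}
\newcommand{\setL}{\mathcal{L}}
\newcommand{\setN}{\mathcal{N}}

\begin{document}

\title{A Short Proof of the Sampling Theorem\\ for Ensembles of Correlated Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahmed and Romberg showed that $M$ bandlimited signals that are mixtures of $R$ latent signals can be recovered by nuclear-norm minimization from randomly modulated samples taken below the Nyquist rate $W$. We give a short proof of a stronger form of their theorem, with no dual certificate and no matrix concentration inequality. We measure descent directions in a block $\ell_1$ norm and compare the null space of the sampling map with a single random matrix with independent entries. The scalar Khintchine inequality then finishes the proof. For bounded coherence, the sufficient net sampling rate drops from order $RW\log^3W$ to order $RW\log W$, and the channels no longer need to be replicated.
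\end{abstract}

\section{Introduction}

This paper gives an elementary proof that an ensemble of correlated signals can be reconstructed exactly from sub-Nyquist samples. We study the random modulator of Ahmed and Romberg \cite{AR}, and prove their main result \cite[Theorem~1]{AR} under weaker hypotheses.

The ensemble is described by an $M\times W$ matrix of rank at most $R$. The sampler cuts each row into short blocks and records sums of the entries of each block with random signs. The question is how many such sums are needed for the matrix to be the unique solution of a nuclear-norm minimization program.

The only earlier proof we know of is the original one. It builds an approximate dual certificate \cite{CR} with the golfing scheme of Gross \cite{Gross}, as Recht did for matrix completion \cite{Recht}. This takes about $\log W$ rounds, each using a fresh copy of every channel. It also takes three estimates based on the matrix Bernstein inequality: a near-isometry on the tangent space, a spectral bound on each increment, and a contraction of the coherence of the iterates. The recent order-optimal results for matrix completion \cite{Hariri,Yan} also construct certificates, using trace expansions or U-statistics. They concern entrywise sampling and, unlike \cite{AR} and this paper, need no joint coherence assumption.

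We instead show directly that the null space of the sampling map contains no descent direction. This strategy is standard for Gaussian and other well-spread measurements \cite{Gordon,CRPW,Mendelson,Tropp}, where directions are normalized in the Frobenius norm. That normalization is poorly suited to matrix completion and blind deconvolution, whose descent cones contain unit directions that the measurements barely detect \cite{KS,Fuchs}. We normalize a direction by the \emph{sum of the Euclidean norms of its blocks}. The expected $\ell_1$ norm of the samples is comparable to this quantity for every matrix, however concentrated. Moreover, the width of the descent cone in this normalization follows from two applications of H\"older's inequality.

The closest earlier argument is Talagrand's embedding of subspaces of $L_1$ into $\ell_1^N$ \cite{Talagrand}, in the form given by Cohen and Peng \cite[Section~8]{CP}. From it we take the idea of reducing an $\ell_1$ estimate to a linear function of random signs, moving the projection onto the signs, and bounding the largest coordinate of the result. What we add is that, in the block norm, this works for the whole descent cone of the nuclear norm and not only for a subspace. The reduction to random signs, Lemma~\ref{lem:compare} below, is a variant of classical symmetrization and contraction \cite[Lemma~6.3 and Theorem~4.12]{LT}. We prove it directly, one variable at a time, as is done for the contraction principle.

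The rest of this section fixes the notation and the signal model. Section~\ref{sec:main} describes the sampler and states the theorem. Section~\ref{sec:proof} derives the theorem from two lemmas, which are proved in Section~\ref{sec:lemmas}. The only outside results used are Khintchine's inequality and the standard bound on the size of a net of the sphere.

\subsection{Notation}

Matrices are real, $X^*$ is the transpose of $X$, and $\langle X,Y\rangle=\operatorname{tr}(X^*Y)$. The spectral, Frobenius, and nuclear norms are $\|X\|$, $\|X\|_\F$, and $\|X\|_*$. We write $[N]=\{1,\dots,N\}$, and $e_k$ for the standard basis vectors. For a random variable $\xi$, let $\|\xi\|_{L_q}=(\E|\xi|^q)^{1/q}$. A random sign equals $\pm1$ with probability $1/2$ each. Logarithms are natural.

\subsection{Signal model}

As in \cite{AR}, the ensemble $X_c(t)$ consists of $M$ real, periodic, bandlimited signals
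\[
x_m(t)=\sum_{\omega=-B}^{B}\alpha_m[\omega]\,\mathrm{e}^{\iota 2\pi\omega t},\qquad m\in[M],
\]
each a linear combination of the same $R\le M$ latent signals. Put $W=2B+1\geq 3$. We keep the convention $M\le W$ of \cite{AR}; the other case is covered at the end of Section~\ref{sec:lemmas}. Define $X_0\in\R^{M\times W}$ by
\[
X_0[m,k]=\int_{(k-1)/W}^{k/W}x_m(t)\,dt
=\sum_{\omega=-B}^{B}\alpha_m[\omega]L[\omega]\,\mathrm{e}^{\iota2\pi\omega(k-1)/W},
\qquad L[\omega]=\int_0^{1/W}\mathrm{e}^{\iota2\pi\omega t}\,dt .
\]
This matrix has rank at most $R$. Since $L[\omega]\neq0$ for $|\omega|\le B$, a discrete Fourier transform of its rows yields all the $\alpha_m[\omega]$. Recovering $X_0$ therefore recovers $X_c(t)$.

\section{Main Result: The Random Modulator}\label{sec:main}

\subsection{System model}

Each signal is scaled by $P^{-1/2}$ and copied into $P\geq1$ branches, for a total of $N=PM$ branches. Let $m(n)$ be the index of the signal in branch $n$. This branch multiplies its signal by $d_n[k]$ on the $k$th interval of length $1/W$, where the $d_n[k]$ are independent random signs. It then integrates the product over $\Omega$ consecutive intervals of length $1/\Omega$. As in \cite{AR}, $\Omega$ divides $W$. With
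\[
\setB_\ell=\{(\ell-1)W/\Omega+1,\dots,\ell W/\Omega\},
\qquad
D_{n\ell}=\sum_{k\in\setB_\ell}d_n[k]\,e_{m(n)}e_k^*,
\]
the samples are
\[
y_n[\ell]=P^{-1/2}\langle D_{n\ell},X_0\rangle,\qquad (n,\ell)\in[N]\times[\Omega].
\]
We abbreviate these $N\Omega$ equations as $y=\setA(X_0)$.

\subsection{Matrix recovery}

The reconstruction is obtained by solving
\begin{equation}\label{eq:program}
\min_{X\in\R^{M\times W}}\|X\|_*\quad\text{subject to}\quad \setA(X)=y .
\end{equation}
Let $X_0=U\Sigma V^*$ be a singular value decomposition, where $U\in\R^{M\times R}$ and $V\in\R^{W\times R}$ have orthonormal columns. For a matrix $Z\in\R^{M\times W}$, the \emph{block} $Z_{m\ell}$ is the vector $(Z[m,k])_{k\in\setB_\ell}$. The coherences of \cite{AR} are
\[
\mu^2=\frac MR\max_m\|U^*e_m\|_2^2,\qquad
\rho^2=\frac\Omega R\max_\ell\sum_{k\in\setB_\ell}\|V^*e_k\|_2^2,\qquad
\nu^2=\frac{M\Omega}R\max_{m,\ell}\|(UV^*)_{m\ell}\|_2^2,
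\]
and $\vartheta^2=\max(\mu^2,\rho^2,\nu^2)$.

\subsection{Sampling theorem: Exact recovery}

\begin{thm}\label{thm:main}
Fix $\beta\ge1$ and any number $P\ge1$ of copies. Suppose that the net sampling rate obeys
\begin{equation}\label{eq:rate}
N\Omega\ \ge\ C\beta\,\vartheta^2RW\log W,\qquad C=5\cdot10^4 .
\end{equation}
Then, with probability at least $1-W^{-\beta}$, the matrix $X_0$ is the unique solution of \eqref{eq:program}, and so $X_c(t)$ is reconstructed exactly.
\end{thm}

Theorem~1 of \cite{AR} asserts recovery with probability $1-\mathcal O(W^{1-\beta})$ when $\Omega\ge C_\beta\vartheta^2(R/M)W\log^2W$ and $N/M$ is at least a constant times $\log W$. Since $N\ge M$ and $\log W\geq1$, the first of these conditions with $C_\beta=C\beta$ already implies \eqref{eq:rate}. Theorem~\ref{thm:main} thus contains that result in full. It also shows that $P=1$ is enough, as Ahmed and Romberg expected from their simulations. We have not optimized $C$.

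\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}

Define the block norms
\[
\|Z\|_{(1)}=\sum_{m,\ell}\|Z_{m\ell}\|_2,\qquad \|Z\|_{(\infty)}=\max_{m,\ell}\|Z_{m\ell}\|_2 .
\]
Cauchy--Schwarz in each block gives $|\langle Y,Z\rangle|\le\|Y\|_{(\infty)}\|Z\|_{(1)}$. We also use the usual complementary orthogonal projections
\[
\PTc Z=(I-UU^*)Z(I-VV^*),\qquad \PT Z=Z-\PTc Z .
\]

Put $\tau^2=\vartheta^2R/(M\Omega)$. The coherences enter only through two bounds. The first is
\begin{equation}\label{eq:coh1}
\|UV^*\|_{(\infty)}\le\tau ,
\end{equation}
which holds by the definition of $\nu$. For the second, note that
\[
\|\PT(e_me_k^*)\|_\F^2=1-(1-\|U^*e_m\|_2^2)(1-\|V^*e_k\|_2^2)\le\|U^*e_m\|_2^2+\|V^*e_k\|_2^2 .
\]
Summing over a block gives
\begin{equation}\label{eq:coh2}
\sum_{k\in\setB_\ell}\|\PT(e_me_k^*)\|_\F^2\le\frac W\Omega\cdot\frac{\mu^2R}M+\frac{\rho^2R}\Omega\le(W+M)\tau^2\le2W\tau^2 .
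\end{equation}

Finally, we recall Khintchine's inequality; see \cite{Haagerup} for the best constants. If $\varepsilon_i$ are independent random signs, $a$ is a fixed real vector, and $q\ge2$, then
\begin{equation}\label{eq:khin}
\E\Big|\sum_i\varepsilon_ia_i\Big|\ge\frac12\|a\|_2,
\qquad
\Big\|\sum_i\varepsilon_ia_i\Big\|_{L_q}\le\sqrt q\,\|a\|_2 .
\end{equation}

\subsection{A sufficient condition for uniqueness}

Let $\setN$ be the null space of $\setA$, and consider the deterministic compact set
\[
\setK=\big\{Z\in\R^{M\times W}:\ \|Z\|_{(1)}\le1,\ \ \|\PTc Z\|_*\le\tau\big\}.
\]

\begin{prop}\label{prop:cone}
If no $Z\in\setK\cap\setN$ has $\|Z\|_{(1)}=1$, then $X_0$ is the unique solution of \eqref{eq:program}.
\end{prop}

\begin{proof}
Otherwise there is a nonzero $Z\in\setN$ with $\|X_0+Z\|_*\le\|X_0\|_*$. We apply the standard subgradient inequality \cite{CR}. Let $U_1\Sigma_1V_1^*$ be a compact singular value decomposition of $\PTc Z$. Then $U^*U_1=0$ and $V^*V_1=0$, so $\|UV^*+U_1V_1^*\|\le1$, and
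\[
\|X_0+Z\|_*\ge\langle UV^*+U_1V_1^*,X_0+Z\rangle=\|X_0\|_*+\langle UV^*,Z\rangle+\|\PTc Z\|_* .
\]
By \eqref{eq:coh1}, it follows that $\|\PTc Z\|_*\le|\langle UV^*,Z\rangle|\le\tau\|Z\|_{(1)}$. Hence $Z/\|Z\|_{(1)}\in\setK\cap\setN$, a contradiction.
\end{proof}

\subsection{The probability of failure}

Let $p$ be the probability that $X_0$ is not the unique solution, and take $q=2\beta\log W\geq2$. Define
\[
G=\sum_{n,\ell}D_{n\ell},\qquad s(Z)=\sum_{n,\ell}\E|\langle D_{n\ell},Z\rangle|\quad\text{for fixed }Z .
\]
Every block is measured $P$ times, so \eqref{eq:khin} gives $s(Z)\ge\frac P2\|Z\|_{(1)}$ for every $Z$. By Proposition~\ref{prop:cone}, whenever recovery fails there is a $Z\in\setK\cap\setN$ with $s(Z)\ge P/2$. The matrices $D_{n\ell}$ are independent and symmetrically distributed, so Lemma~\ref{lem:compare} below applies with $\Phi(x)=|x|^q$. Therefore
\begin{equation}\label{eq:compare}
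p\,(P/4)^q\ \le\ \E\max_{Z\in\setK\cap\setN}\big(s(Z)/2\big)^q\ \le\ \E\max_{Z\in\setK}|\langle G,Z\rangle|^q .
\end{equation}

To bound the right side, split the inner product, letting $\PT$ act on $G$ and $\PTc$ act on $Z$. For every $Z\in\setK$,
\begin{equation}\label{eq:split}
|\langle G,Z\rangle|=|\langle\PT G,Z\rangle+\langle G,\PTc Z\rangle|\le\|\PT G\|_{(\infty)}+\tau\|G\| .
\end{equation}
By Lemma~\ref{lem:moments} below, the last expression has $L_q$ norm at most $22\,\tau\sqrt{qPW}$. Substituting in \eqref{eq:compare} and using \eqref{eq:rate}, we obtain
\[
p\ \le\ \Big(88^2\,q\,\frac{\vartheta^2RW}{N\Omega}\Big)^{q/2}\ \le\ \Big(\frac{2\cdot88^2}{C}\Big)^{q/2}\ \le\ \mathrm{e}^{-q/2}\ =\ W^{-\beta}.
\]
This proves Theorem~\ref{thm:main}. \qed

\subsection{Key lemmas}

The first lemma is a general fact about random null spaces.

\begin{lem}\label{lem:compare}
Let $D_1,\dots,D_J$ be independent random vectors in a finite-dimensional Euclidean space. Assume that each takes finitely many values, and that $-D_j$ has the same distribution as $D_j$. Put
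\[
s_j(Z)=\E|\langle D_j,Z\rangle|,\qquad \setN=\{Z:\langle D_j,Z\rangle=0\text{ for all }j\}.
\]
Then, for every compact set $\setK$ containing $0$ and every convex function $\Phi:\R\to\R$,
\[
\E\max_{Z\in\setK\cap\setN}\Phi\Big(\frac12\sum_js_j(Z)\Big)\ \le\ \E\max_{Z\in\setK}\Phi\Big(\sum_j\langle D_j,Z\rangle\Big).
\]
\end{lem}

The second bounds the two terms in \eqref{eq:split}.

\begin{lem}\label{lem:moments}
For $q\ge2\log W$, the matrix $G=\sum_{n,\ell}D_{n\ell}$ obeys
\[
\big\|\,\|\PT G\|_{(\infty)}\big\|_{L_q}\le4\tau\sqrt{qPW},\qquad
\big\|\,\|G\|\,\big\|_{L_q}\le18\sqrt{qPW}.
\]
\end{lem}

\section{Proofs of the Key Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:compare}}

We first treat one vector $D=D_j$. We claim that, for every compact set $\setL$ containing $0$ and every continuous function $f$,
\begin{equation}\label{eq:one}
\E\max_{Z\in\setL,\ \langle D,Z\rangle=0}\Phi\big(f(Z)+\tfrac12s_j(Z)\big)\ \le\ \E\max_{Z\in\setL}\Phi\big(f(Z)+\langle D,Z\rangle\big).
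\end{equation}
For each value of $D$, fix a maximizer $Y=Y(D)$ on the left, and let $g(D)$ be the maximum on the right. Let $Y'$ be a copy of $Y$ that is independent of $D$. One of the two vectors $\pm D$ has inner product $|\langle D,Y'\rangle|$ with $Y'$. Test $g$ at that vector with $Y'$. Test $g$ at the opposite vector with $Y$, which is orthogonal to $D$. This gives
\[
g(D)+g(-D)\ \ge\ \Phi\big(f(Y')+|\langle D,Y'\rangle|\big)+\Phi\big(f(Y)\big).
\]
Take expectations. The left side becomes $2\E g(D)$ by symmetry. In the first term on the right, apply Jensen's inequality in $D$ with $Y'$ fixed, and then use that $Y'$ is distributed as $Y$. We get
\[
2\E g(D)\ \ge\ \E\Big[\Phi\big(f(Y)+s_j(Y)\big)+\Phi\big(f(Y)\big)\Big]\ \ge\ 2\E\Phi\big(f(Y)+\tfrac12s_j(Y)\big),
\]
where the last step is the convexity of $\Phi$. This is \eqref{eq:one}.

Now impose the constraints one at a time. For $0\le j\le J$, let $\setK_j$ be the set of $Z\in\setK$ orthogonal to $D_1,\dots,D_j$, and put
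\[
\Psi_j=\E\max_{Z\in\setK_j}\Phi\Big(\frac12\sum_{i\le j}s_i(Z)+\sum_{i>j}\langle D_i,Z\rangle\Big).
\]
For $j\geq1$, condition on all $D_i$ with $i\ne j$, and apply \eqref{eq:one} with
\[
\setL=\setK_{j-1},\qquad f(Z)=\frac12\sum_{i<j}s_i(Z)+\sum_{i>j}\langle D_i,Z\rangle ,
\]
neither of which depends on $D_j$. The result is $\Psi_j\le\Psi_{j-1}$. Hence $\Psi_J\le\Psi_0$, which is the lemma. \qed

\subsection{Proof of Lemma \ref{lem:moments}}

For a fixed matrix $Y$ we have $\langle G,Y\rangle=\sum_{n,k}d_n[k]\,Y[m(n),k]$, and each entry of $Y$ appears $P$ times in this sum. So \eqref{eq:khin} gives
\begin{equation}\label{eq:linear}
\|\langle G,Y\rangle\|_{L_r}\le\sqrt{rP}\,\|Y\|_\F\qquad(r\ge2).
\end{equation}
Also, bounding a maximum by a sum shows that any $J$ random variables obey
\begin{equation}\label{eq:max}
\big\|\max_j|\xi_j|\,\big\|_{L_r}\le J^{1/r}\max_j\|\xi_j\|_{L_r}.
\end{equation}

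The $(m,k)$ entry of $\PT G$ is $\langle G,\PT(e_me_k^*)\rangle$. The triangle inequality in $L_{q/2}$, followed by \eqref{eq:linear} and \eqref{eq:coh2}, gives
\[
\big\|\,\|(\PT G)_{m\ell}\|_2\big\|_{L_q}^2\le\sum_{k\in\setB_\ell}\big\|\langle G,\PT(e_me_k^*)\rangle\big\|_{L_q}^2\le2qPW\tau^2 .
\]
There are $M\Omega\le W^2$ blocks, and $W^{2/q}\le\mathrm{e}$. Since $\mathrm{e}\sqrt2<4$, the first bound follows from \eqref{eq:max}.

For the second bound, take $1/4$-nets of the unit spheres of $\R^M$ and $\R^W$ with at most $9^M$ and $9^W$ points \cite[Corollary~4.2.13]{Vershynin}. Moving the top singular vectors $u,v$ of $G$ to their nearest net points changes $u^*Gv$ by at most $\|G\|/2$. Hence $\|G\|\le2\max|\langle G,uv^*\rangle|$, where the maximum is over at most $9^{2W}$ pairs of unit vectors. Applying \eqref{eq:linear} and \eqref{eq:max} with $r=qW$, and recalling that $q\geq2$, we conclude that
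\[
\big\|\,\|G\|\,\big\|_{L_q}\le\big\|\,\|G\|\,\big\|_{L_{qW}}\le2\cdot9^{2/q}\sqrt{qWP}\le18\sqrt{qPW}.
\]
This completes the proof. \qed

\medskip

The convention $M\le W$ was used only in the last step of \eqref{eq:coh2}, in counting the blocks, and in counting the net points. If $M>W$, these three bounds hold with $M$ in place of $W$. The same proof then gives Theorem~\ref{thm:main} with $W$ replaced by $M$ in \eqref{eq:rate} and in the failure probability.

\end{document}
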